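\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Solitons with half harmonic Weyl curvature]{Gradient Ricci solitons with half harmonic Weyl curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{gradient Ricci soliton, half harmonic Weyl curvature, Bryant soliton, quasi-Einstein manifold, vacuum static space}
\subjclass{Primary 53C25; Secondary 53C21, 53E20}

\begin{abstract}
We classify the four-dimensional gradient Ricci solitons, complete or not, whose self-dual Weyl tensor is divergence free. Wu--Wu--Wylie \cite{WWW} had done this for complete shrinking solitons. In particular, a complete steady soliton with $\delta W^+=0$ is Ricci flat or the Bryant soliton. The main point is that $\delta W^+=0$ forces $\delta W^-=0$, which we also prove for quasi-Einstein manifolds and vacuum static spaces. For almost solitons this implication fails. We find all the exceptions locally and construct complete ones.
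\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold $(M,g)$ with a smooth function $f$ is a {\it gradient Ricci soliton} if
\begin{equation}\label{soliton}
\Ric+\Hess f=\lambda g
\end{equation}
for a constant $\lambda$. It is shrinking, steady or expanding according as $\lambda>0$, $\lambda=0$ or $\lambda<0$. Such metrics generate self-similar solutions of the Ricci flow.

On an oriented four-manifold the Weyl tensor splits as $W=W^++W^-$. The metric has {\it harmonic Weyl curvature} if $\delta W=0$, and {\it half harmonic Weyl curvature} if $\delta W^+=0$ for one of the two orientations. In general the second condition is much weaker than the first. For instance, any K\"ahler metric with nowhere vanishing scalar curvature is conformal to a metric with $\delta W^+=0$, by Derdzi\'nski \cite{De}.

Cao--Chen \cite{CC} proved that a complete locally conformally flat steady soliton is flat or the Bryant soliton. In dimension four this has been extended in two directions. A complete steady soliton is Ricci flat or the Bryant soliton if $W^+=0$, by Chen--Wang \cite{CW}, and also if $\delta W=0$, by Kim \cite{Kim}. The condition $\delta W^+=0$ contains both hypotheses.

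For complete shrinking solitons, the case $\delta W=0$ was settled by Fern\'andez-L\'opez and Garc\'ia-R\'io \cite{FG} and Munteanu--Sesum \cite{MS}. Wu--Wu--Wylie \cite{WWW} then showed that a complete shrinking soliton with $\delta W^+=0$ is Einstein or a finite quotient of $\mathbb S^3\times\mathbb R$, $\mathbb S^2\times\mathbb R^2$ or $\mathbb R^4$. Their proof is global, and rests on a Weitzenb\"ock formula and the maximum principle. To our knowledge, the remaining cases have stayed open.

\medskip
\noindent{\bf Problem.} {\it Classify the steady and the expanding four-dimensional gradient Ricci solitons with $\delta W^+=0$. Is every complete steady one Ricci flat or the Bryant soliton?}
\medskip

We solve this problem by a local argument modeled on Li's classification of vacuum static spaces with harmonic curvature \cite{Li}, which builds on \cite{Kim,KS,Li2}. There the Codazzi equation is compared with the Ricci identity for the potential function. This yields one Riccati equation for all principal curvatures of the level sets, and its integrability conditions allow at most two of them to be distinct. In our situation the Schouten tensor need not be Codazzi, and the Riccati equation acquires a curl term. We eliminate that term by using $\delta W^+=0$ a second time, as an evolution equation for $W^+$. Our main result is as follows.

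\begin{theorem}\label{main}
Let $(M^4,g,f)$ be a connected oriented gradient Ricci soliton with $\delta W^+=0$, not necessarily complete. Then $\delta W=0$, and the soliton belongs to one of the following types.

\smallskip
{\rm (i)} The metric is Einstein and $f$ is constant.

\smallskip
{\rm (ii)} $\lambda\ne0$, and $g$ is locally the product of $\mathbb R^2$ and a surface of constant curvature $\lambda$.

\smallskip
{\rm (iii)} $\lambda=0$, and locally $g=dt^2+t^{2/3}dx_1^2+t^{4/3}(dx_2^2+dx_3^2)$, with $f=\frac23\log t$ up to a constant.

\smallskip
{\rm (iv)} The metric is locally conformally flat. Near each point of an open dense set it has the form $dt^2+h^2(t)\tilde g$, where $\tilde g$ has constant curvature.
\end{theorem}

\begin{theorem}\label{steady}
A complete connected four-dimensional steady gradient Ricci soliton with $\delta W^+=0$ is Ricci flat or, up to scaling, isometric to the Bryant soliton.
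\end{theorem}

The list in Theorem \ref{main} is Kim's. What we prove is that $\delta W^+=0$ implies $\delta W=0$. To see exactly when this implication holds, we study the more general equation
\begin{equation}\label{gqe}
\Ric+\Hess f-\mu\,df\otimes df=\lambda g,
\end{equation}
where $\mu$ is a constant and $\lambda$ is any smooth function. For constant $\lambda$ and $\mu=1/m$ it defines the $m$-quasi-Einstein manifolds. For $\mu=0$ it defines the gradient Ricci almost solitons of \cite{PRRS}. Catino \cite{Ca} and Leandro \cite{Le} studied such equations with $\delta W=0$ and with half harmonic Weyl curvature, respectively, under an extra vanishing condition on the radial Weyl curvature. No such condition is imposed here.

\begin{theorem}\label{general}
Let $(M^4,g,f)$ satisfy \eqref{gqe} with $\mu\neq-\frac12$ and $\delta W^+=0$. Every point of an open dense set has a neighborhood on which one of the following holds.

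\smallskip
{\rm (i)} $\delta W=0$.

\smallskip
{\rm (ii)} On an interval where $s>0$ and $h:=c_0-\mu s\neq0$, we have
\begin{equation}\label{model}
g=\frac1{y^2}\Big(\frac{ds^2}{sI}+sI\,\sigma^2+s\,g_B\Big),\qquad df=\frac{ds}{h}.
\end{equation}
Here $c_0$ and $c_1\ne0$ are constants, and $y(s)$, $I(s)$ are positive solutions of
\begin{equation}\label{modelode}
y_{ss}+\frac{y_s}{h}+\frac{2y}{9s^2}=0,\qquad I_s=\frac{c_1hy}{s^2}.
\end{equation}
The surface $(B,g_B)$ has the constant curvature
\begin{equation}\label{modelK}
K_B=\frac I9+\frac{c_1}{2}\big((1+\mu)y+hy_s\big),
\end{equation}
and $\sigma$ is a connection form over $B$ with $d\sigma=\frac13{\rm vol}_B$. The orientation is given by $ds\wedge\sigma\wedge{\rm vol}_B$.

\smallskip
Conversely, every metric of type {\rm (ii)} satisfies \eqref{gqe} for some function $\lambda$, and has $\delta W^+=0$ and $\delta W^-\ne0$. Its function $\lambda$ is never constant. If $\mu=1$, its scalar curvature is never constant.
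\end{theorem}

This gives the same rigidity for other classical equations.

\begin{theorem}\label{static}
Let $(M^4,g)$ be connected and oriented, with $\delta W^+=0$. Then $\delta W=0$ in each of the following cases.

\smallskip
{\rm (i)} $(M,g)$ is $m$-quasi-Einstein with $m\neq0,-2$.

\smallskip
{\rm (ii)} The scalar curvature $R$ is constant, and
\[
\Hess V=V\big(\Ric-\tfrac R3g\big)+c\,g
\]
for a constant $c$ and a function $V\not\equiv0$.
\end{theorem}

Case (ii) covers vacuum static spaces, Miao--Tam critical metrics and solutions of the critical point equation. So the local classification of Kim--Shin \cite{KS} for these spaces needs only $\delta W^+=0$. For the critical point equation on closed manifolds, this hypothesis was treated by Barros--Leandro--Ribeiro \cite{BLR}.

For almost solitons, rigidity fails even in the complete case.

\begin{theorem}\label{examples}
For each integer $k\ge1$, the plane bundle of Euler number $k$ over $\mathbb S^2$ carries a complete gradient Ricci almost soliton with $\delta W^+=0$ and $\delta W^-\not\equiv0$.
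\end{theorem}

\begin{remark}
The value $\mu=-\frac12$ must be excluded from Theorem \ref{general}. For this value, \eqref{gqe} says that $e^{-f}g$ is Einstein. So every metric conformal to an Einstein metric with $W^+=0$ is a solution.
\end{remark}

Section \ref{prelim} fixes the notation and recalls Kim's theorem. Section \ref{basic} reduces the problem to ordinary differential equations for the principal curvatures of the level sets of $f$. Section \ref{three} shows that these cannot all be distinct. Section \ref{two} treats the case of exactly two distinct values and completes the proofs.

\section{Preliminaries}\label{prelim}

\subsection{Notation for four-manifolds}
We put $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $\Rm(X,Y,Z,U)=g(R(X,Y)Z,U)$. With the Schouten tensor $A=\Ric-\frac R6g$,
\begin{equation}\label{weyl}
\begin{aligned}
(\Rm-W)(X,Y,Z,U)=\tfrac12\big[&A(Y,Z)g(X,U)+A(X,U)g(Y,Z)\\
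&-A(X,Z)g(Y,U)-A(Y,U)g(X,Z)\big].
\end{aligned}
\end{equation}
The Cotton tensor
\[
C(X,Y,Z)=(\nabla_XA)(Y,Z)-(\nabla_YA)(X,Z)
\]
is trace free, and equals twice the divergence of $W$ in its last argument. Hence $\delta W=0$ means $C=0$, while $\delta W^+=0$ means that each two-form $C(\cdot,\cdot,Z)$ is anti-self-dual.

\subsection{Equidistant hypersurfaces}
Suppose that $g=dt^2+g_t$. Put $\nu=\partial_t$ and write a dot for $\nabla_\nu$. The leaves $\Sigma=\{t={\rm const}\}$ have induced connection $D$, shape operator $S=\nabla\nu$ and mean curvature $H=\tr S$. We identify symmetric tensors with endomorphisms, and scalars with multiples of the identity.

Frames $(\nu,e_1,e_2,e_3)$ are orthonormal and positively oriented, with coframe $(dt,e^1,e^2,e^3)$. Whenever $i,j,k$ occur together as indices, they are a cyclic permutation of $1,2,3$. The self-dual forms are spanned by
\[
\omega_i=dt\wedge e^i+e^j\wedge e^k .
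\]
For a symmetric tensor $P$ on the leaves, define the trace-free tensor
\[
(\curl P)(e_i,Z)=(D_{e_j}P)(e_k,Z)-(D_{e_k}P)(e_j,Z).
\]
For $Y,Z$ tangent to $\Sigma$, the Riccati, Codazzi and Gauss equations give
\begin{gather}
\Rm(\nu,Y,\nu,Z)=(\dot S+S^2)(Y,Z),\qquad \Rm(e_j,e_k,\nu,Z)=(\curl S)(e_i,Z),\label{rc}\\
\Ric(\nu,\nu)=-\dot H-\tr S^2,\qquad \Ric(\nu,Z)=(\dv S-dH)(Z),\label{ric0}\\
\Ric|_{T\Sigma}=\Ric^\Sigma-\dot S-HS.\label{gauss}
\end{gather}

\subsection{Solitons with harmonic Weyl curvature}
The following result is used only to pass from $\delta W=0$ to the lists in Theorems \ref{main} and \ref{steady}.

\begin{theorem}[Kim \cite{Kim}]\label{kim}
A connected four-dimensional gradient Ricci soliton with $\delta W=0$ belongs to one of the types {\rm (i)--(iv)} of Theorem \ref{main}. If it is complete and steady, it is Ricci flat or, up to scaling, the Bryant soliton.
\end{theorem}

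\section{The basic local structure under half harmonic Weyl curvature}\label{basic}

From now on $(M^4,g,f)$ satisfies \eqref{gqe} with $\mu\ne-\frac12$ and $\delta W^+=0$, and we work near a point where $df\neq0$. For solitons, the eigenvector property and the expression for $W^+$ in the next lemma go back to \cite{WWW}; see also \cite{CW}.

\begin{lemma}\label{lem1}
The vector $\nabla f$ is an eigenvector of $\Ric$. Locally $g=dt^2+g_t$ and $f=f(t)$. Put $\phi=\dot f$, $T=S-H/3$ and $\beta=d\lambda-\frac16dR$. Then $\beta$ is a multiple of $dt$, and
\begin{gather}
\Ric(\nu,\nu)=\lambda-\dot\phi+\mu\phi^2,\qquad \Ric|_{T\Sigma}=\lambda-\phi S,\label{riceig}\\
\dot S+S^2+\mu\phi S+\curl S=\beta(\nu)/\phi,\label{first}\\
W^+=\tfrac12\sum_{a,b}w_{ab}\,\omega_a\otimes\omega_b,\qquad w=-(\mu+\tfrac12)\phi T.\label{wplus}
\end{gather}
Moreover, $\delta W=0$ if and only if $\curl S=0$.
\end{lemma}

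\begin{proof}
Differentiating \eqref{gqe} and using the Ricci identity, we get
\begin{equation}\label{cotton}
\begin{aligned}
C(X,Y,Z)={}&-\Rm(X,Y,\nabla f,Z)+\beta(X)g(Y,Z)-\beta(Y)g(X,Z)\\
&+\mu\big[df(Y)\Hess f(X,Z)-df(X)\Hess f(Y,Z)\big].
\end{aligned}
\end{equation}
Let $\rho=\Ric(\nabla f,\cdot)$. Modulo $df$, equation \eqref{gqe} gives $\Hess f(\nabla f,\cdot)\equiv-\rho$, and the trace of \eqref{cotton} in $X,Z$ gives $3\beta\equiv(\mu-1)\rho$. Therefore
\[
C(\cdot,\cdot,\nabla f)=(\beta-\mu\rho)\wedge df=-\tfrac13(1+2\mu)\,\rho\wedge df.
\]
A decomposable anti-self-dual form is zero. So $\rho$, $\beta$ and $d|\nabla f|^2$ are multiples of $df$. In particular $\pm df/|\nabla f|$ is closed, and we take it as $dt$, with either sign. Then $\Hess f=\dot\phi\,dt^2+\phi S$, which gives \eqref{riceig}.

For $Z$ tangent to $\Sigma$, equations \eqref{cotton} and \eqref{rc} give
\begin{equation}\label{cotton2}
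\begin{aligned}
C(\nu,e_i,Z)&=-\phi\big(\dot S+S^2+\mu\phi S-\beta(\nu)/\phi\big)(e_i,Z),\\
C(e_j,e_k,Z)&=-\phi\,(\curl S)(e_i,Z).
\end{aligned}
\end{equation}
Anti-self-duality says that these two components add up to zero. This proves \eqref{first}. Since $C(\cdot,\cdot,\nu)=0$, it also proves the last assertion.

The matrix of $W^+$ is trace free and is given by
\[
w(e_i,Z)=W(\nu,e_i,\nu,Z)+W(e_j,e_k,\nu,Z).
\]
By \eqref{weyl} and \eqref{rc}, it is the trace-free part of $\dot S+S^2+\curl S+\frac12A|_{T\Sigma}$. Now \eqref{wplus} follows from \eqref{riceig} and \eqref{first}.
\end{proof}

Substituting \eqref{wplus} back into $\delta W^+=0$ produces a second equation for $T$, in which the curl has the opposite sign.

\begin{lemma}\label{lem2}
Let $q=\frac13\tr T^2$. Then $\dv T=0$ on the leaves, and
\begin{equation}\label{second}
\dot T+(\dot\phi/\phi+H)T-3(T^2-q)-\curl T=0.
\end{equation}
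\end{lemma}

\begin{proof}
Fix a point. On its leaf choose a frame with $De_a=0$ and $Se_a=\kappa_ae_a$ at that point, and extend it by parallel transport along $\nu$. At the point, $w$ is diagonal with entries $w_a$, and
\[
\nabla_\nu\omega_i=\nabla_{e_i}\omega_i=0,\qquad
\nabla_{e_j}\omega_i=-\kappa_j\omega_k,\qquad
\nabla_{e_k}\omega_i=\kappa_k\omega_j .
\]
Take the divergence of $\sum w_{ab}\,\omega_a\otimes\omega_b$ in the first argument. With $\nu$ as the second argument, the result is $-\sum_b(\dv w)_b\,\omega_b$. With $e_i$ as the second argument, it is
\[
\sum_b(\dot w-\curl w)_{ib}\,\omega_b+\big[\kappa_j(w_i-w_k)+\kappa_k(w_i-w_j)\big]\omega_i .
\]
Both expressions vanish. The eigenvalues $x_i=\kappa_i-H/3$ of $T$ satisfy $x_j+x_k=-x_i$ and $x_jx_k=x_i^2-\frac32q$. Hence
\[
\kappa_j(x_i-x_k)+\kappa_k(x_i-x_j)=Hx_i-3(x_i^2-q).
\]
The lemma follows, since $w$ is a nonzero constant multiple of $\phi(t)T$.
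\end{proof}

We can now state the integrability conditions.

\begin{theorem}\label{ode}
The functions $\lambda$, $H$ and the eigenvalues of $T$ depend only on $t$. Furthermore,
\begin{equation}\label{system}
\dot T=T^2-q-bT,\qquad \curl S=\curl T=-2(T^2-q)+cT,
\end{equation}
where
\begin{equation}\label{bc}
2c=\frac{\dot\phi}{\phi}+\frac H3-\mu\phi,\qquad b=c+\frac{2H}3+\mu\phi .
\end{equation}
Where the multiplicities are constant, the eigenspaces of $T$ are parallel along $\nu$.
\end{theorem}

\begin{proof}
Since $\nu$ is a Ricci eigenvector, \eqref{ric0} gives $\dv T=\frac23dH$ on each leaf. So $H=H(t)$ by Lemma \ref{lem2}. The trace of \eqref{riceig} is
\begin{equation}\label{scal}
R=4\lambda-\dot\phi+\mu\phi^2-\phi H.
\end{equation}
Thus $dR=4\,d\lambda$ on each leaf. Also $dR=6\,d\lambda$ there, because $\beta$ is a multiple of $dt$. Hence $\lambda=\lambda(t)$, and then $q=q(t)$ by \eqref{ric0} and \eqref{riceig}.

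The trace-free part of \eqref{first} is
\begin{equation}\label{first0}
\dot T+(T^2-q)+\big(\tfrac23H+\mu\phi\big)T+\curl T=0.
\end{equation}
Adding and subtracting \eqref{second} gives \eqref{system}. It follows that $\frac32\dot q=\tr T^3-3bq$, so $\tr T^3$ also depends only on $t$. This proves the claim about the eigenvalues. The last assertion holds because $\dot T$ commutes with $T$.
\end{proof}

\section{The case of three distinct principal curvatures}\label{three}

\begin{theorem}\label{nothree}
The tensor $T$ has at most two distinct eigenvalues at each point.
\end{theorem}

\begin{proof}
Suppose that $x_1,x_2,x_3$ are distinct on an open set, and choose an eigenframe that is parallel along $\nu$. With $p=x_1x_2x_3$ we have
\begin{equation}\label{sym}
x_j+x_k=-x_i,\qquad x_jx_k=x_i^2-\tfrac32q,\qquad x_i^3=\tfrac32qx_i+p.
\end{equation}
Since the $x_i$ are distinct, we may compare coefficients in any identity of degree at most two in $x_i$ that holds for all $i$.

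\smallskip
\noindent{\it The structure of the leaves.}
The $x_i$ are constant on each leaf, so
\[
(D_XT)(e_a,e_b)=(x_a-x_b)\,g(D_Xe_a,e_b).
\]
By \eqref{system}, $\curl T$ is diagonal, and its off-diagonal entries give $D_{e_a}e_a=0$. The remaining connection coefficients are $\Gamma_i=-g(D_{e_i}e_j,e_k)$. Put $N_i=\Gamma_j+\Gamma_k$. On each leaf,
\begin{equation}\label{leaf}
\begin{gathered}
de^i=N_i\,e^j\wedge e^k,\qquad \Ric^\Sigma(e_i,e_i)=2\Gamma_j\Gamma_k,\\
(\curl T)(e_i,e_i)=\Gamma_j(x_i-x_k)+\Gamma_k(x_i-x_j).
\end{gathered}
\end{equation}
For the Ricci curvature we used that $e_i$ is geodesic and divergence free, so that $\Ric^\Sigma(e_i,e_i)=-\tr (De_i)^2$.

Write $N_i=a_0+a_1x_i+a_2x_i^2$, with coefficients independent of $i$. Then
\[
\Gamma_i=\tfrac12(a_0+3a_2q)-a_1x_i-a_2x_i^2 .
\]
By \eqref{sym} and \eqref{leaf},
\[
(\curl T)(e_i,e_i)=3a_1(x_i^2-q)+\big(\tfrac32a_0+3a_2q\big)x_i .
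\]
Comparison with \eqref{system} gives
\begin{equation}\label{a1}
a_1=-\tfrac23,\qquad c=\tfrac32a_0+3a_2q.
\end{equation}

\smallskip
\noindent{\it Evolution of the structure functions.}
The Lie derivative of $e^i$ along $\nu$ is $\kappa_ie^i$. Hence $\dot N_i=(\kappa_i-\kappa_j-\kappa_k)N_i$. By \eqref{system} this reads
\[
\dot a_0+\dot a_2x_i^2+\big(2a_2x_i-\tfrac23\big)(x_i^2-bx_i-q)
=\big(2x_i-\tfrac H3\big)\big(a_0-\tfrac23x_i+a_2x_i^2\big).
\]
The cubic terms cancel. The constant and linear terms give
\begin{equation}\label{a0}
\dot a_0=-\tfrac H3a_0-\tfrac23q,\qquad b=3a_0+3a_2q+\tfrac H3 .
\end{equation}
Combining the second equation with \eqref{bc} and \eqref{a1}, we obtain
\begin{equation}\label{Ha}
\tfrac H3=\tfrac32a_0-\mu\phi .
\end{equation}

\smallskip
\noindent{\it The Gauss equation.}
Up to terms independent of $i$, equations \eqref{gauss}, \eqref{riceig} and \eqref{system} give
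\[
2\Gamma_j\Gamma_k\equiv x_i^2+(H-\phi-b)x_i .
\]
On the other hand, direct multiplication using \eqref{sym} gives
\[
2\Gamma_j\Gamma_k\equiv\big(a_0a_2+\tfrac89\big)x_i^2+\big(2a_2^2p-\tfrac23a_0-2a_2q\big)x_i .
\]
With \eqref{a0} and \eqref{Ha}, we conclude that
\begin{equation}\label{gauss3}
a_0a_2=\tfrac19,\qquad (1+2\mu)\phi=\tfrac23a_0-a_2q-2a_2^2p .
\end{equation}

Put $z=3a_0\ne0$, $y_i=x_i/z$, $Q=q/z^2>0$ and $P=p/z^3$, and let
\[
\Pi=(1-y_1)(1-y_2)(1-y_3)=1-\tfrac32Q-P .
\]
Equations \eqref{gauss3}, \eqref{a0} and \eqref{system} become
\begin{equation}\label{reduced}
(1+2\mu)\phi=\tfrac29z\Pi,\qquad \frac{\dot z}{z}=-\frac H3-2Qz,\qquad \dot y_i=z(y_i-1)(y_i+Q).
\end{equation}
In particular $\Pi\ne0$, and
\[
\dot\Pi/\Pi=3Qz,\qquad \dot Q=2z(P+Q^2-Q),\qquad \dot\phi/\phi=Qz-\tfrac H3 .
\]
But \eqref{bc} and \eqref{a1} give $\dot\phi/\phi=z+2Qz-\frac H3+\mu\phi$. Hence $\mu\phi=-z(1+Q)$. For solitons, where $\mu=0$, this is already a contradiction.

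In general, it shows together with \eqref{reduced} that $(1+Q)/\Pi$ is constant. Thus
\begin{equation}\label{Qdot}
\dot Q=3zQ(1+Q)\neq0 .
\end{equation}
The two expressions for $\dot Q$ give $2P=Q^2+5Q$. So $(1+Q)/(1-4Q-\frac12Q^2)$ is constant. Then $Q$ is constant, which contradicts \eqref{Qdot}.
\end{proof}

\section{The case of exactly two distinct principal curvatures}\label{two}

Assume now that $\kappa_2=\kappa_3=\theta$ and $\kappa_1=\theta+x$, with $x\neq0$. Then
\[
T=x\big(e^1\otimes e^1-\tfrac13\big),\qquad T^2-q=\tfrac x3T,\qquad H=3\theta+x.
\]
By \eqref{system},
\begin{equation}\label{N}
\curl T=\tfrac32NT,\qquad\text{where}\quad \tfrac32N:=c-\tfrac23x .
\end{equation}
So $\delta W=0$ exactly where the function $N(t)$ vanishes.

\subsection{The local form of the metric}

\begin{lemma}\label{lem3}
Locally $g=dt^2+\ell_1^2(t)\sigma^2+\ell_2^2(t)g_B$, where $g_B$ is a surface metric of constant curvature $K_B$, and $d\sigma=(N\ell_2^2/\ell_1){\rm vol}_B$. Moreover,
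\begin{equation}\label{biax}
\begin{aligned}
\dot N&=N(x-\theta),& \dot x&=-x\big(x+2\theta+\tfrac32N+\mu\phi\big),\\
\dot\phi&=\phi(x-\theta+3N+\mu\phi),\quad& \dot\theta&=\theta x-\tfrac14N^2+\phi\big(\tfrac32N-\theta\big),
\end{aligned}
\end{equation}
and
\begin{equation}\label{K}
K_B/\ell_2^2=N^2+x\big((1+\mu)\phi+\tfrac32N-\theta\big).
\end{equation}
Conversely, a metric of this form, with principal curvatures $\theta+x,\theta,\theta$ subject to \eqref{biax} and \eqref{K}, satisfies $\delta W^+=0$ and \eqref{gqe}, with $\dot f=\phi$ and some $\lambda(t)$.
\end{lemma}

\begin{proof}
The equation $\dv T=0$ gives $D_{e_1}e_1=0$. The components of \eqref{N} orthogonal to $e_1$ give $D_{e_2}e_1=\frac N2e_3$ and $D_{e_3}e_1=-\frac N2e_2$. So $e_1$ is a unit Killing field on each leaf, and $de^1=Ne^2\wedge e^3$. If $K$ is the curvature of the local quotient surface, O'Neill's formulas give
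\[
\Ric^\Sigma={\rm diag}\big(\tfrac12N^2,\;K-\tfrac12N^2,\;K-\tfrac12N^2\big).
\]
By \eqref{ric0} and \eqref{gauss}, the trace-free part of \eqref{gqe} now amounts to
\begin{equation}\label{tracefree}
\tfrac12N^2+2\dot\theta-2\theta x=\dot\phi-\mu\phi^2-\phi(\theta+x),\qquad K-N^2+\dot x+Hx=\phi x .
\end{equation}
In particular $K=K(t)$. The form of $g$ follows by integrating $\partial_tg_t=2S$, since the eigenspaces are parallel along $\nu$. Here $\dot\ell_1/\ell_1=\theta+x$ and $\dot\ell_2/\ell_2=\theta$.

As $d\sigma$ is independent of $t$, the function $N\ell_2^2/\ell_1$ is constant. This is the equation for $\dot N$. The equations for $\dot x$ and $\dot\phi$ follow from \eqref{system}, \eqref{bc} and \eqref{N}. Given these, \eqref{tracefree} is equivalent to the equation for $\dot\theta$ together with \eqref{K}.

Conversely, for any metric of the stated form, $\Ric$ is diagonal and $\curl T=\frac32NT$. Equations \eqref{biax} and \eqref{K} imply \eqref{tracefree}, and hence \eqref{gqe}. Then \eqref{cotton} gives $C(\cdot,\cdot,\nu)=0$ and \eqref{cotton2}. The equation for $\dot x$ is \eqref{first0}, and the trace of \eqref{first} holds because $C$ is trace free. So \eqref{first} holds, and $\delta W^+=0$.
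\end{proof}

By \eqref{biax}, $N$ vanishes identically or nowhere. Assume that $N\ne0$, and set
\[
r=\frac N\phi,\qquad u=\frac{\theta-\frac32N}{\phi},\qquad \xi=\frac x\phi .
\]
With a prime for $d/df$, the system \eqref{biax} is equivalent to
\begin{equation}\label{ruxi}
r'=-r(3r+\mu),\qquad u'=u^2-(1+\mu)u+2r^2,\qquad \xi'=-\xi(2\xi+u+6r+2\mu),
\end{equation}
together with
\begin{equation}\label{phi}
\phi'=\phi\big(\xi-u+\tfrac32r+\mu\big).
\end{equation}

\begin{theorem}\label{explicit}
The metrics of Lemma \ref{lem3} with $Nx\phi\ne0$ are exactly those of type {\rm (ii)} in Theorem \ref{general}.
\end{theorem}

\begin{proof}
Replacing $(\nu,e_1)$ by $(-\nu,-e_1)$ if necessary, assume that $N>0$. Define positive functions $s$, $y$, $I$ by
\[
s'=3rs,\qquad y'=-uy,\qquad \dot s=3Ns=y\sqrt{sI},
\]
and put $h=s'$. The equation for $r$ says that $h'=-\mu h$, that is, $h=c_0-\mu s$. The equation for $u$ says that $y''+(1+\mu)y'+2r^2y=0$, which is the first equation of \eqref{modelode}.

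We have $\ell_2'/\ell_2=u+\frac32r$, and $N\ell_2^2/\ell_1$ is constant. So after rescaling $g_B$ and $\sigma$ by constants,
\[
\ell_2=\sqrt s/y,\qquad \ell_1=\sqrt{sI}/y,\qquad d\sigma=\tfrac13{\rm vol}_B .
\]
This is \eqref{model}. From $\ell_1/\ell_2=\sqrt I$ we get $I'=2\xi I$. The equation for $\xi$ then says that $I'=c_1h^2y/s^2$ with a constant $c_1\neq0$, which is the second equation of \eqref{modelode}. Finally, with $\phi=y\sqrt{sI}/h$, equation \eqref{phi} holds identically and \eqref{K} becomes \eqref{modelK}. The right side of \eqref{modelK} is constant by \eqref{modelode}, and all these steps can be reversed.
\end{proof}

\subsection{Constancy of $\lambda$ or of the scalar curvature}

The $(e_1,e_1)$ component of \eqref{riceig} gives
\[
\lambda=\tfrac12N^2-\dot x-\dot\theta+(\phi-H)(\theta+x).
\]
By \eqref{biax} and \eqref{scal},
\[
\lambda=\phi^2\big[(1+\mu)\xi+2u+\tfrac32r-3(u+r)(u+2r+\xi)\big],\qquad R=4\lambda-2\phi^2(\xi+u+3r).
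\]
Differentiating with \eqref{ruxi} and \eqref{phi}, we obtain two formulas.

\smallskip
(a) For every $\mu$, we have $\lambda'=4\phi^2(\xi L+G)$, where
\[
L=u,\qquad G=u^2+3ur+r^2+\tfrac12(\mu-1)u+\tfrac38\mu r .
\]

(b) For $\mu=1$, we have $R'=6\phi^2(\xi L+G)$, where
\[
L=3u-r,\qquad G=3u^2+9ur+2r^2 .
\]

\begin{lemma}\label{lem4}
In both cases {\rm (a)} and {\rm (b)}, no solution of \eqref{ruxi} with $r\xi\neq0$ satisfies
\begin{equation}\label{constraint}
\xi L+G=0
\end{equation}
on an interval.
\end{lemma}

\begin{proof}
Suppose that one does. By \eqref{ruxi}, we may regard $L'$ and $G'$ as polynomials in $u$ and $r$. Differentiating \eqref{constraint} and eliminating $\xi$ gives
\[
F(u,r):=LG(u+6r+2\mu)+LG'-G(2G+L')=0 .
\]
On the line $L=0$, the polynomial $F$ equals
\[
-r^2\big(r+\tfrac38\mu\big)\big(4r+\tfrac34\mu\big)\ \text{ in case (a)},\qquad
-\tfrac{16}3r^3(20r-1)\ \text{ in case (b)}.
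\]
These are nonzero polynomials in $r$. When $\mu\ne0$, they do not vanish at $r=-\mu/3$.

\smallskip
\noindent{\bf Subcase I.} {\it The function $r$ is constant.}

Then $r=-\mu/3\ne0$. Since $F(\cdot,r)$ is a nonzero polynomial, $u$ is constant. Also $L\ne0$, so $\xi$ is constant. Thus \eqref{ruxi} gives
\[
\xi=-u/2,\qquad u^2+3ur-u+2r^2=0 .
\]
In case (a), \eqref{constraint} becomes $4(u^2+3ur-u)=r^2$, which forces $r=0$. In case (b) we have $u^2-2u+\frac29=0$, and \eqref{constraint} becomes $\frac32u^2-\frac{19}6u+\frac29=0$. Eliminating $u^2$ gives $u=-\frac23$, which is not a root. Both cases are impossible.

\smallskip
\noindent{\bf Subcase II.} {\it The function $r$ is not constant.}

Now $F=0$ shows that $u$ is an algebraic function of $r$, and that $L\not\equiv0$. So $\xi$ is algebraic too. Equations \eqref{ruxi} and \eqref{constraint} are identities of algebraic functions, in which the prime stands for $-r(3r+\mu)\,d/dr$. They therefore hold for Puiseux expansions at $r=\infty$.

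In the equation for $u$, the term $u^2$ is unbalanced if the leading exponent of $u$ exceeds $1$. The term $2r^2$ is unbalanced if that exponent is less than $1$. Hence $u\sim mr$ with $m^2+3m+2=0$, so $m=-1$ or $m=-2$.

Let $\alpha$ be the leading exponent of $\xi$. The equation for $\xi$ gives
\[
3\alpha r=2\xi+(m+6)r+o(r).
\]
So $\alpha\le1$. If $\alpha<1$, then $3\alpha=m+6\ge4$, which is absurd. Thus $\alpha=1$ and $\xi\sim-\frac12(m+3)r=r/m$. In case (b), the terms of order $r^2$ in \eqref{constraint} force $m=-1$.

Write $u=mr+\eta$ and $\xi=r/m+\zeta$. Suppose that the larger of the leading exponents of $\eta$ and $\zeta$ is some $\gamma\in(0,1)$. Let $\eta_\gamma$ and $\zeta_\gamma$ be the coefficients of $r^\gamma$. At order $r^{1+\gamma}$, the system \eqref{ruxi} gives
\[
(3\gamma+2m)\eta_\gamma=0,\qquad \eta_\gamma=\big(3m(\gamma-1)-2\big)\zeta_\gamma .
\]
At the same order, \eqref{constraint} gives $\zeta_\gamma=0$ if $m=-1$, and $3\eta_\gamma+4\zeta_\gamma=0$ if $m=-2$. Either way $\eta_\gamma=\zeta_\gamma=0$, a contradiction.

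Hence $\eta=\eta_0+o(1)$ and $\zeta=\zeta_0+o(1)$. The terms of order $r$ in \eqref{ruxi} give
\[
\eta_0=\tfrac12,\qquad (3m+2)\zeta_0=-\mu-\tfrac12 .
\]
In case (b), the coefficient of $r$ in $\xi L+G$ is then $-6$, a contradiction. In case (a) it is $-\frac98\mu$ for both values of $m$. So only case (a) with $\mu=0$ remains.

In that case, \eqref{constraint} turns the equation for $u$ into $u'=-u(2\xi+u+6r)$. So $\xi/u$ is constant, and its value is $1/m^2$. Thus
\[
(1+m^{-2})u^2+3ur+r^2-\tfrac12u=0 .
\]
The branch of this conic with $u\sim mr$ is a Laurent series
\[
u=mr+\tfrac12+u_1r^{-1}+\cdots,
\]
where $u_1=\frac14$ for $m=-1$ and $u_1=\frac1{32}$ for $m=-2$. But the constant term of $u'=u^2-u+2r^2$ gives $(3-2m)u_1=-\frac14$, so $u_1<0$. This contradiction proves the lemma.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{general}]
On the interior of $\{df=0\}$ the metric is Einstein, so $\delta W=0$. In $\{df\neq0\}$, the multiplicities of the eigenvalues of $T$ are locally constant on an open dense set. By Theorem \ref{nothree}, near each point of this set either $T=0$ or $T$ has exactly two eigenvalues.

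If $T=0$, or if there are two eigenvalues and $N=0$, then $\curl S=0$. So $\delta W=0$ by Lemma \ref{lem1}. Otherwise the metric is of type (ii), by Theorem \ref{explicit}.

The converse follows from Theorem \ref{explicit} and Lemma \ref{lem3}. Here $\delta W^-\neq0$ because $\curl S=\frac32NT\ne0$. The assertions about $\lambda$ and $R$ follow from Lemma \ref{lem4}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main}, \ref{steady} and \ref{static}]
If $\lambda$ is constant and $\mu\ne-\frac12$, type (ii) of Theorem \ref{general} does not occur. So $\delta W$ vanishes on a dense set, and hence everywhere. This proves Theorem \ref{static}(i). For $\mu=0$, it proves Theorems \ref{main} and \ref{steady} by Theorem \ref{kim}.

In Theorem \ref{static}(ii), the zero set of $V$ has empty interior. This is clear if $c\ne0$. If $c=0$, it follows from the linear homogeneous equation that $V$ satisfies along geodesics. Where $V\neq0$, the function $f=-\log|V|$ satisfies \eqref{gqe} with $\mu=1$ and $\lambda=R/3-c/V$. As $R$ is constant, type (ii) is again excluded, and $\delta W=0$.
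\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
Take $\mu=0$ and $c_0=c_1=1$ in \eqref{model}, with $f=s$. Put
\[
s_0=k+1,\qquad u_0=1-\frac2{3ks_0},
\]
and solve \eqref{modelode} with $y(s_0)=1$, $y_s(s_0)=-u_0$ and $I(s_0)=0$. The function $u=-y_s/y$ satisfies
\[
u_s=u^2-u+\frac{2}{9s^2}.
\]
For $s\ge s_0$ the right side is positive at $u=0$. It is negative at $u=u_0$, because $3s_0u_0>k$. So $0\le u\le u_0$ on $[s_0,\infty)$. Hence $0<y\le1$ and $0<I\le1/s_0$ for $s>s_0$.

By \eqref{modelK}, $K_B=1/(3ks_0)$. Let $B$ be the sphere of this curvature, so that $\frac13\int_B{\rm vol}_B=4\pi s_0k$. We can then take $\sigma$ to be a connection form of period $4\pi s_0$ on the circle bundle of Euler number $k$.

The function $sI$ vanishes at $s_0$ with derivative $1/s_0$. For this derivative, $4\pi s_0$ is exactly the period for which $ds^2/(sI)+sI\sigma^2$ closes up smoothly at $s=s_0$, with $s$ a smooth function. Thus $g$ and $f$ extend smoothly over the zero section of the associated plane bundle, and so does $\lambda=\frac14(R+\Delta f)$.

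The metric is complete, because the level sets of $s$ are compact and
\[
\int_{s_0}^\infty\frac{ds}{y\sqrt{sI}}=\infty .
\]
The remaining assertions follow from Theorem \ref{general} by continuity.
\end{proof}

\end{document}
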